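\documentclass[aps,prd,onecolumn,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb,bm}
\newcommand\e{\mathrm{e}}
\newcommand\tr{\operatorname{tr}}
\newcommand\cof{\operatorname{cof}}
\allowdisplaybreaks[4]

\begin{document}

\title{Ghost-free Gauss-Bonnet Gravity with Only Two Local Degrees of Freedom}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct versions of $f(\mathcal{G})$ and $F(R,\mathcal{G})$ gravity which keep every spatially homogeneous solution of the original theory and carry only two local degrees of freedom. The mimetic constraint, previously proposed for removing the extra modes, leaves a third one. We replace it by a Lagrange multiplier which shifts the extrinsic curvature of a preferred foliation, and we compute the principal symbol of the constraint matrix in closed form, without assuming any symmetry. This gives a necessary and sufficient algebraic condition for the absence of short-wavelength ghosts on nondegenerate backgrounds. The condition holds whenever the Gauss-Bonnet coupling is weak. The $k^4$ modes, the small-scale matter instability and the propagating ghost of anisotropic Universes are all absent. Any expansion history can be reconstructed with luminal gravitational waves. Finally, we solve the linearized point-mass problem for an arbitrary coupling function, and we find the standard Newton law and light bending when gravitational waves are luminal.
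\end{abstract}

\maketitle

\section{Introduction}

Curvature corrections to Einstein's theory are expected from string theory, and they offer a geometric explanation of the accelerating eras of the Universe. Among them, the Gauss-Bonnet invariant $\mathcal{G}=R^2-4R_{\mu\nu}R^{\mu\nu}+R_{\mu\nu\rho\sigma}R^{\mu\nu\rho\sigma}$ has received much attention. It is topological in four dimensions, so it is either coupled to a scalar field~\cite{NOS} or included through a nonlinear function $f(\mathcal{G})$~\cite{NO}. With an auxiliary field $\chi$, the latter theory reads,
\begin{equation}
\label{fG}
S=\int d^4x\sqrt{-g}\left(\frac{R}{2\kappa^2}+h(\chi)\mathcal{G}-V(\chi)+\mathcal{L}_\mathrm{matter}\right).
\end{equation}
This model and its extension $F(R,\mathcal{G})$ have interesting backgrounds but pathological perturbations. Matter perturbations are violently unstable on small scales~\cite{DMT}, the scalar mode of a generic $F(R,\mathcal{G})$ model has $\omega^2\propto k^4$~\cite{DS}, and a ghost propagates on anisotropic backgrounds~\cite{DT}.

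Nojiri, Odintsov and Oikonomou~\cite{NOO} proposed to add to (\ref{fG}) the mimetic constraint~\cite{CM},
\begin{equation}
\label{mim}
\partial_\mu\chi\,\partial^\mu\chi+\mu^4=0\, .
\end{equation}
They argued that $f(\mathcal{G})$ gravity is then left with two degrees of freedom, and $F(R,\mathcal{G})$ gravity with three. The proposal was developed in Ref.~\cite{NOOP} and is used in current inflationary model building~\cite{recent}. However, the mimetic constraint is known to leave a dust-like mode in scalar-tensor theories~\cite{mimH}, and we shall confirm that it does so here.

Theories with exactly two degrees of freedom do exist. The cuscuton~\cite{ACG} and its extension~\cite{ITK} are examples, but their degeneracy conditions exclude the term $h(\chi)\mathcal{G}$. The theory of Ref.~\cite{AGM} is a limit of higher-dimensional Gauss-Bonnet gravity, and its cosmology is not that of (\ref{fG}). The method closest to ours is that of auxiliary constraints~\cite{ALM,YOGM}. Yao, Oliosi, Gao and Mukohyama~\cite{YOGM} showed that a lapse-independent constraint which commutes with itself removes the scalar mode, provided that the Dirac matrix is invertible. Ganz and Lin~\cite{GL,Ganz} used constraints which vanish on Friedmann-Robertson-Walker (FRW) spacetimes in order to preserve the background evolution, see also~\cite{SDK}. The particular constraint that we shall use, a spatially constant trace of the momentum, appears in the theory of Ref.~\cite{DDM}.

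These results do not decide whether a constrained Gauss-Bonnet theory is ghost-free. The invertibility of the Dirac matrix and the sign of the kinetic energy must be established away from FRW spacetimes, since the ghost of Ref.~\cite{DT} is invisible on them. In Ref.~\cite{Ganz}, the propagation of waves on backgrounds with shear was left unresolved already for constrained $k$-essence, and the case of a single momentum-dependent constraint was set aside.

Here we settle both the invertibility, up to finitely many global modes, and the sign of the kinetic energy. The main result is the criterion (\ref{criterion}), which applies to inhomogeneous and anisotropic configurations with matter. We also obtain the dispersion relation on anisotropic vacuum backgrounds.

Section II contains the construction and the proof of the criterion. Section III treats isotropic and anisotropic cosmology, and section IV treats the Newton law. In section V we extend the results to an arbitrary function $F(R,\mathcal{G})$.

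\section{Ghost-free $f(\mathcal{G})$ Gravity with Two Degrees of Freedom}

In this section we first explain why the constraint (\ref{mim}) is not sufficient. We then introduce the new action, count its degrees of freedom, and determine when they are not ghosts.

\subsection{The Third Mode of the Mimetic Model}

We assume that $\chi$ has a timelike gradient, and we call its level surfaces leaves. Except in section IV, they are compact, connected and without boundary. We define,
\begin{equation}
N=(-\partial_\mu\chi\,\partial^\mu\chi)^{-1/2},\quad n_\mu=-N\partial_\mu\chi\, ,\quad
\gamma_{\mu\nu}=g_{\mu\nu}+n_\mu n_\nu\, ,\quad K_{\mu\nu}=\gamma_\mu^{\ \rho}\nabla_\rho n_\nu\, .
\end{equation}
The scalar curvature of a leaf is $\mathcal{R}$ and its Einstein tensor is $S_{ij}$, so that $\mathcal{R}=-2\tr S$. For symmetric spatial tensors we write $X\cdot Y=X_{ij}Y^{ij}$ and,
\begin{equation}
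\sigma_2(X)=\tfrac12\left[(\tr X)^2-X\cdot X\right],\qquad \sigma_3(X)=\det X^i_{\ j}\, .
\end{equation}
The derivative of $\sigma_3(X)$ is the cofactor matrix $\cof X$, and $\tr\cof X=\sigma_2(X)$.

For later use we start from an action more general than (\ref{fG}),
\begin{equation}
\label{S0}
S_0=\int d^4x\sqrt{-g}\left[\frac{\Phi(\chi)R}{2\kappa^2}+h(\chi)\mathcal{G}
+\frac{U(\chi,N)+\frac12\xi(\chi)\mathcal{R}}{\kappa^2N}+\mathcal{L}_\mathrm{matter}\right],\qquad \Phi>0\, .
\end{equation}
The model (\ref{fG}) has $\Phi=1$, $\xi=0$ and $U=-\kappa^2NV$. A kinetic term for $\chi$ corresponds to a term proportional to $1/N$ in $U$. Matter is minimally coupled. By this we mean that its Hamiltonian density is $N\sqrt{\gamma}\rho$ plus the usual shift term, where $\rho$ contains no derivatives of the metric.

We choose $t=\chi$, so that $N$ is the lapse. No equation is lost, because the equation of $\chi$ follows from the others by general covariance. In a frame adapted to the leaves, let $K^i$ be the boost part of the spin connection, and let $F^{ij}$ be the curvature of its rotation part. The Euler form is proportional to,
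\begin{equation}
\epsilon_{ijk}DK^i\wedge\left(F^{jk}+K^j\wedge K^k\right)
=d\left[\epsilon_{ijk}K^i\wedge\left(F^{jk}+\tfrac13K^j\wedge K^k\right)\right].
\end{equation}
On a leaf, the three-form in brackets is $2(\sigma_3(K)-S\cdot K)$ times the volume form. The FRW value $a^3\mathcal{G}=8\,d(\dot a^3)/dt$ fixes the normalization, so $\sqrt{-g}\,\mathcal{G}=8\,\partial_t[\sqrt{\gamma}(\sigma_3(K)-S\cdot K)]$ up to a spatial divergence. The gravitational part of (\ref{S0}) is therefore $\kappa^{-2}\int dt\,d^3x\sqrt{\gamma}\,\mathcal{L}(K)$, with,
\begin{equation}
\label{L}
\mathcal{L}(K)=-N\Phi\,\sigma_2(K)-\dot\Phi\tr K+b\left[S\cdot K-\sigma_3(K)\right]+\tfrac12(N\Phi+\xi)\mathcal{R}+U\, ,
\qquad b\equiv8\kappa^2\dot h\, .
\end{equation}
The discarded time derivatives are cancelled by the Gibbons-Hawking and Myers terms~\cite{Myers} on the initial and final leaves.

We write the momentum conjugate to $\gamma_{ij}$ as $\sqrt{\gamma}\,\Pi^{ij}/2\kappa^2$. With the definitions,
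\begin{equation}
\label{MZ}
w=\frac{b}{N}\, ,\qquad M=\Phi\gamma+wK\, ,\qquad Z=w(\cof K-S)+\frac{\dot\Phi}{N}\gamma\, ,
\end{equation}
Eq.~(\ref{L}) gives,
\begin{equation}
\label{Pi}
\Pi=\Phi(K-\gamma\tr K)-Z\, ,\qquad
\cof M=\Phi^2\gamma-w\left(\Pi-wS+\frac{\dot\Phi}{N}\gamma\right).
\end{equation}
Throughout the paper we work on the branch $M>0$, which contains Einstein gravity. The map $M\mapsto\cof M$ is a diffeomorphism of the positive matrices, so on this branch $K$ is a unique smooth function of $\Pi$. For $w=0$ this follows from the first relation in (\ref{Pi}).

Let us now impose (\ref{mim}). After a constant rescaling of $\chi$ it reads $N=1$. The variation of the lapse then determines the mimetic multiplier, and it no longer constrains the initial data. The Legendre map is regular, so the twelve variables $(\gamma_{ij},\Pi^{ij})$ obey only the three first-class momentum constraints. The mimetic model thus has $(12-6)/2=3$ degrees of freedom. We shall display the third mode in section IV.

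\subsection{Development of the Constrained Theory}

Instead of (\ref{mim}), we introduce a vector multiplier $\lambda_\mu$, which enters only through,
\begin{equation}
\lambda=\nabla_\mu\left(\gamma^{\mu\nu}\lambda_\nu\right).
\end{equation}
The theory we propose has the local and covariant action $S_0+S_\lambda$, where,
\begin{equation}
\label{Sl}
S_\lambda=\frac{1}{\kappa^2}\int d^4x\sqrt{-g}\left[\Phi\left(2\lambda\tr K-3\lambda^2\right)+3\lambda\,n^\mu\partial_\mu\Phi
+w\left(\lambda\,G_{\mu\nu}n^\mu n^\nu-\lambda^2\tr K+\lambda^3\right)\right].
\end{equation}
Here $w=8\kappa^2n^\mu\partial_\mu h$, and $G_{\mu\nu}$ is the spacetime Einstein tensor. We have the Gauss equation $G_{\mu\nu}n^\mu n^\nu=\sigma_2(K)+\mathcal{R}/2$, and also,
\begin{align}
\sigma_2(K-\lambda\gamma)&=\sigma_2(K)-2\lambda\tr K+3\lambda^2\, ,\nonumber\\
\sigma_3(K-\lambda\gamma)&=\sigma_3(K)-\lambda\sigma_2(K)+\lambda^2\tr K-\lambda^3\, .
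\end{align}
Hence the only effect of $S_\lambda$ is the replacement,
\begin{equation}
\mathcal{L}(K)\to\mathcal{L}(Q)\, ,\qquad Q=K-\lambda\gamma\, .
\end{equation}
A shift of this kind was used for actions quadratic in $K$ in Refs.~\cite{DDM,Ganz}. From now on, $M$, $Z$ and $\Pi$ are given by (\ref{MZ}) and (\ref{Pi}) with $Q$ in place of $K$.

The density $\ell=N\sqrt{\gamma}\lambda$ is a spatial divergence. It has zero integral on each leaf and is otherwise arbitrary, so its variation gives,
\begin{equation}
\label{CMC}
\partial_i\tr\Pi=0\, .
\end{equation}
At $\lambda_\mu=0$ the variations of $S_\lambda$ with respect to all other fields vanish. Therefore every solution of $S_0$ which satisfies (\ref{CMC}) also solves the new theory. This includes all spatially homogeneous solutions of $f(\mathcal{G})$ gravity with $\dot\chi\neq0$, for the same function $f$. The restriction on $\dot\chi$ will be removed in section V.

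\subsection{Number of Degrees of Freedom}

Let $\mathcal{H}=N\Pi\cdot Q-\mathcal{L}(Q)$, regarded as a function of $\Pi$, $S$ and $N$. The total Hamiltonian is,
\begin{align}
H_T&=H_c+C[\ell]+\int d^3x\left(u_Np_N+N^i\mathcal{H}_i\right),\nonumber\\
H_c&=\int d^3x\sqrt{\gamma}\left(\frac{\mathcal{H}}{\kappa^2}+N\rho\right),\qquad
C[\ell]=\frac{1}{\kappa^2}\int d^3x\,\ell\tr\Pi\, .
\end{align}
Here $p_N$ is conjugate to $N$, and the first-class constraints $\mathcal{H}_i$ generate spatial diffeomorphisms of all fields.

The function $\tr\Pi$ of the canonical variables contains neither $N$ nor spatial derivatives. Thus the primary constraints $p_N$ and $C[\ell]$ all commute, as required in Ref.~\cite{YOGM}. The first generates a change $\delta N=\alpha$. The second generates the volume-preserving conformal transformation familiar from York's method~\cite{York},
\begin{equation}
\delta\gamma_{ij}=2\psi\gamma_{ij}\, ,\qquad \psi=\ell/\sqrt{\gamma}\, ,
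\end{equation}
together with a change of $\Pi$ which contains no derivative of $\psi$.

The two secondary constraints state that $H_c$ is stationary under these flows. Let $\mathcal{A}$ be the Hessian of $H_c$ with respect to $(\alpha,\psi)$. It is a symmetric operator, because the flows commute. Up to signs, the Dirac matrix of the four constraints is,
\begin{equation}
\begin{pmatrix}0&\mathcal{A}\\-\mathcal{A}&*\end{pmatrix},
\end{equation}
so we must decide whether $\mathcal{A}$ is invertible.

We work in an orthonormal frame and set $X=\delta(NQ)-\alpha Q$, so that $\delta Q=X/N-\alpha X/N^2+\cdots$. Using $\sigma_3(Q+X)=\sigma_3(Q)+X\cdot\cof Q+Q\cdot\cof X+\sigma_3(X)$, we find the second-order term of $\mathcal{L}$,
\begin{equation}
\label{L2}
\mathcal{L}_2=\frac{1}{N}\left(-M\cdot\cof X+\alpha Z\cdot X\right)+w\,\delta S\cdot X-\Phi\alpha\tr\delta S+\tfrac12U_{NN}\alpha^2\, ,
\end{equation}
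where a subscript $N$ on $U$ denotes a derivative. Now $M\cdot\cof X=\det M\,\sigma_2(M^{-1/2}XM^{-1/2})$. This is the kinetic form of Einstein gravity with $M$ in the role of the metric, and it is inverted in the same way. The stationary value over $X$ of $B\cdot X+M\cdot\cof X/N$ is $N\langle B,B\rangle$, where,
\begin{equation}
\label{form}
\langle B,B'\rangle=\frac{\tr(BMB'M)-\frac12\tr(BM)\tr(B'M)}{2\det M}\, .
\end{equation}
The second-order term of $\mathcal{H}$ is the stationary value of $\delta\Pi\cdot(X+\alpha Q)-\mathcal{L}_2$, that is,
\begin{equation}
\label{H2}
\mathcal{H}_2=N\left\langle B-\frac{\alpha Z}{N},B-\frac{\alpha Z}{N}\right\rangle
+\alpha\left(\delta\Pi\cdot Q+\Phi\tr\delta S\right)-\tfrac12U_{NN}\alpha^2\, ,\qquad B=\delta\Pi-w\,\delta S\, .
\end{equation}

Take a wave vector $k$ along the third axis of the frame, and let $P$ project on the transverse plane. We denote by $m=PMP$ the transverse block of $M$, by $m_1$ and $m_2$ its eigenvalues, and by $\hat m$ its traceless part in the plane. We also set $m_\pm=m_1\pm m_2$.

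Under the conformal flow, the derivative terms in $\delta S_{ij}$ are $(\gamma_{ij}D^2-D_iD_j)\psi$, where $D_i$ is the spatial covariant derivative. Their symbol is $-\hat\psi P$, with $\hat\psi=k^2\psi$. The $\alpha\alpha$, $\alpha\psi$ and $\psi\psi$ entries of $\mathcal{A}$ therefore have orders $0$, $2$ and $4$. Matter, the undifferentiated variations of $\gamma$, $\Pi$ and $S$, and the second variation of $S$ contribute only at lower order. Setting $\delta\Pi=0$ in (\ref{H2}), we obtain the principal symbol of $\mathcal{A}$ as the quadratic form,
\begin{equation}
\label{symbol}
-\frac{\Sigma}{N}\alpha^2-2\left(\Phi+w\langle P,Z\rangle\right)\alpha\hat\psi+\frac{Nw^2m_-^2}{4\det M}\hat\psi^2\, ,
\qquad \Sigma\equiv\tfrac12NU_{NN}-\langle Z,Z\rangle\, .
\end{equation}
Its determinant is $-\mathcal{D}$, with,
\begin{equation}
\label{D}
\mathcal{D}=\left(\Phi+w\langle P,Z\rangle\right)^2+\frac{w^2m_-^2\,\Sigma}{4\det M}\, .
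\end{equation}

Thus $\mathcal{A}$ is elliptic in the sense of Douglis and Nirenberg precisely when $\mathcal{D}\neq0$ at all points and in all directions. On a compact manifold such an operator is Fredholm between the corresponding Sobolev spaces, and its kernel is smooth~\cite{DN}. Since $\mathcal{A}$ is symmetric, its index is zero. Restricting $\psi$ to zero mean removes one dimension from both the domain and the target, and preserves the index.

If the kernel is trivial, $\mathcal{A}$ is invertible. The consistency conditions then fix $u_N$ and $\ell$, the four constraints are second class, and the number of local gravitational degrees of freedom is,
\begin{equation}
\tfrac12\left(14-2\times3-4\right)=2\, .
\end{equation}
The total volume and the mean of $\tr\Pi$ remain as one global canonical pair, which carries the homogeneous dynamics of $f(\mathcal{G})$ gravity. If the kernel is not trivial, it is finite-dimensional, so the degeneracy concerns only finitely many global modes. In section III we exhibit open sets of configurations with trivial kernel.

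The term $S_\lambda$ is essential. Without it, $p_N$ and its secondary constraint are second class wherever $\Sigma\neq0$, and three modes remain. For $b\neq0$ no choice of $U$, $\Phi$ or $\xi$ makes $\Sigma$ vanish identically, because $Z$ depends on $S_{ij}$ while $U$ does not.

\subsection{Absence of Ghosts on an Arbitrary Background}

We now find the sign of the kinetic energy of the two remaining modes. The reduced Hamiltonian is the stationary value of $H_c$ with respect to the lapse and the conformal factor. Its kinetic form is its Hessian in the momenta, at fixed conformal metric and fixed matter variables. As usual, we call a mode a ghost if this form is negative on it at short wavelengths.

At the level of symbols, Eq.~(\ref{CMC}) and the momentum constraints make $\delta\Pi$ transverse and traceless. Then (\ref{H2}), with $\delta S=-\hat\psi P$, is a quadratic form in four variables: $\alpha$, $\hat\psi$ and the two components of $\delta\Pi$. The kinetic form results from eliminating $\alpha$ and $\hat\psi$.

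First set $\alpha=0$. The tensor $B=\delta\Pi+w\hat\psi P$ is transverse, and $2\det M\langle B,B\rangle$ is the squared norm of the traceless part of the $2\times2$ matrix $m^{1/2}Bm^{1/2}$. The form is therefore non-negative, and it vanishes only if $B$ is proportional to $\tilde m\equiv m_+P-m$. It has two positive directions and one null direction, which is,
\begin{equation}
\label{null}
\delta\Pi=-w\hat m\, ,\qquad \hat\psi=\tfrac12m_+\, ,\qquad B=w\tilde m\, .
\end{equation}
This remains true for $w=0$, where $m=\Phi P$.

The identities $\tr(\tilde mM)=2\det m$ and $M\tilde mM=M\det m-(\gamma-P)\det M$ give $\langle\tilde m,Z\rangle=-Z_{33}/2$. Also $w\,\hat m\cdot Q=\hat m\cdot\hat m=m_-^2/2$. Hence the coefficient of $\alpha$ in (\ref{H2}), evaluated on (\ref{null}), is $-\mathcal{E}$, with,
\begin{equation}
\label{E}
\mathcal{E}=\Phi m_++\tfrac12m_-^2-wZ_{33}\, .
\end{equation}
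If $\mathcal{E}\neq0$, the null direction pairs with $\alpha$ to give one positive and one negative direction. The full form then has signature $(+,+,+,-)$.

The signature of a form is the sum of the signatures of an invertible block and of its Schur complement. If $\mathcal{D}>0$, the block (\ref{symbol}) has signature $(+,-)$, so the kinetic form has signature $(+,+)$. If $\mathcal{D}<0$, the block is definite, and it is positive because its $\hat\psi^2$ coefficient is non-negative. The kinetic form then has signature $(+,-)$. We have thus shown that, on any background with $M>0$ and $\mathcal{D}\mathcal{E}\neq0$,
\begin{equation}
\label{criterion}
\text{both gravitational modes have positive kinetic energy}\quad\Longleftrightarrow\quad\mathcal{D}>0\, .
\end{equation}

All these conditions hold at weak coupling. With $\|\cdot\|$ the operator norm, suppose that,
\begin{equation}
\label{weak}
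|w|\,\|Q\|\le\frac{\Phi}{10}\, ,\qquad |w|\,\|Z\|\le\frac{\Phi^2}{10}\, ,\qquad w^2N|U_{NN}|\le\Phi^3\, .
\end{equation}
The eigenvalues of $M$ then lie between $0.9\,\Phi$ and $1.1\,\Phi$, and (\ref{form}) gives $|\langle B,B'\rangle|\le6.3\,\|B\|\,\|B'\|/\Phi$. It follows that $|w\langle P,Z\rangle|\le0.63\,\Phi$, $w^2|\Sigma|\le0.57\,\Phi^3$ and $m_-^2/(4\det M)\le0.014/\Phi$. Therefore, in every direction,
\begin{equation}
\mathcal{D}\ge0.12\,\Phi^2\, ,\qquad \mathcal{E}\ge1.7\,\Phi^2\, .
\end{equation}
For $f(\mathcal{G})$ gravity $U_{NN}=0$, and (\ref{weak}) only requires the length $|w|$ to be small compared with the curvature lengths defined by $Q$ and $S$. No symmetry and no energy condition have been used.

\section{Cosmology in Ghost-free $f(\mathcal{G})$ Gravity}

In this section we reconstruct a given expansion history, and we study the perturbations which are pathological in the unconstrained theories.

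\subsection{Reconstruction of the Expansion History}

On a flat FRW background with $N=1$, $\lambda=0$ and Hubble rate $H$, we have $M=m_0\gamma$ and $Z=z\gamma$, where $m_0=\Phi+bH$ and $z=bH^2+\dot\Phi$. Eqs.~(\ref{symbol}), (\ref{D}) and (\ref{E}) give,
\begin{equation}
\mathcal{D}=A^2\, ,\qquad \mathcal{E}=2m_0A\, ,\qquad A\equiv\Phi-\frac{bz}{2m_0}\, ,\qquad
\Sigma=\frac{3z^2}{4m_0}+\frac{U_{NN}}{2}\, .
\end{equation}
There is no ghost if $m_0>0$ and $A\neq0$, even at strong coupling. For $\Phi=1$, both $m_0$ and $A$ are positive in the range,
\begin{equation}
\label{range}
1-\sqrt3<bH<1+\sqrt3\, .
\end{equation}
The variations of $N$ and of the scale factor $a$ yield,
\begin{equation}
\label{bg}
U_N=\kappa^2\rho-3H(\Phi H+z)\, ,\qquad
U=-\kappa^2p-\frac{d}{dt}(2\Phi H+z)-3\Phi H^2-2bH^3\, ,
\end{equation}
where $p$ is the matter pressure. For $\Phi=1$ and $U=-\kappa^2NV$ these are the usual equations of $f(\mathcal{G})$ gravity. In general, they prescribe $U$ and $U_N$ at $N=1$ for arbitrary functions $H(t)$ and $h(t)$. The functions $U_{NN}$ and $\xi$ remain free.

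Since $\frac{d}{dt}\int\sqrt{\gamma}\,\mathcal{R}=-\int\sqrt{\gamma}\,S\cdot\dot\gamma$, the term $b\,S\cdot K$ is equivalent to $\dot b\,\mathcal{R}/2$ when $N=1$. Tensor perturbations $\delta\gamma_{ij}=2a^2\eta_{ij}$ therefore have the Lagrangian,
\begin{equation}
\frac{a^3}{2\kappa^2}\left(m_0\,\dot\eta\cdot\dot\eta-\mathcal{F}x\,\eta\cdot\eta\right),\qquad
\mathcal{F}\equiv\Phi+\xi+\dot b\, ,
\end{equation}
where $x$ denotes the squared physical wavenumber. Their squared speed is $c_T^2=\mathcal{F}/m_0$. The choice,
\begin{equation}
\label{lum}
\xi=bH-\dot b\, ,
\end{equation}
gives $c_T=1$ on the reconstructed background, without restricting $h$.

As an example, take $\Phi=1$, dust, and the $\Lambda$CDM rate $H=H_0\coth(3H_0t/2)$, with $\kappa^2\rho=3(H^2-H_0^2)$. This evolution is realized for any $h$ if, at $N=1$,
\begin{equation}
U=-3H_0^2-2bH^3-\frac{d}{dt}(bH^2)\, ,\qquad U_N=-3H_0^2-3bH^3\, .
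\end{equation}
The range (\ref{range}) contains $H=0$ and does not involve $\dot H$, so bounces and phantom eras are also allowed.

\subsection{Scalar Perturbations and Stability of Matter}

Consider an irrotational barotropic fluid, with number density $n$, velocity potential $\varphi$ and sound speed $c_s$. We write $N=1+\alpha$ and $\gamma_{ij}=a^2\e^{2\zeta}\delta_{ij}$. The momentum of $\varphi$ is $a^3n(1+\delta)$, and we define $v=-n\,\delta\varphi/(\rho+p)$ and $q=\kappa^2(\rho+p)$. To second order, the fluid Hamiltonian density is $N\sqrt{\gamma}$ times the sum of $(\rho+p)xv^2/2$ and the energy density at number density $n(1+\delta)\e^{-3\zeta}$.

For $x\neq0$, Eq.~(\ref{CMC}) and the momentum constraint give $\delta\Pi=qv\,\mathrm{diag}(\frac12,\frac12,-1)$. The gravitational symplectic term is $\tr\Pi\,\partial_t\sqrt{\gamma}/3\kappa^2$. We integrate it by parts and combine it with the zeroth and first-order terms of $\mathcal{H}$. By (\ref{bg}), the result is $\sqrt{\gamma}(-p+\rho\alpha+C_0\mathcal{R}/2\kappa^2)$, where $C_0=\Phi+\xi-bH$. Including the fluid, and (\ref{H2}) with $\delta S=-x\zeta P$, we obtain,
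\begin{align}
\label{scalar}
\frac{\kappa^2L}{a^3}={}&\kappa^2n\,\delta\,\delta\dot\varphi-\frac q2\left[c_s^2(\delta-3\zeta)^2+xv^2\right]-q\alpha(\delta-3\zeta)\nonumber\\
&+\Sigma\alpha^2+2Ax\alpha\zeta+C_0x\zeta^2-\frac{3q^2}{4m_0}v^2-\frac{bq}{m_0}xv\zeta\, .
\end{align}
The only canonical pair is that of the fluid. The part quadratic in $(\alpha,\zeta)$ represents $-\mathcal{A}$ at finite wavelength. Its determinant is $-\Delta/4$, with,
\begin{equation}
\Delta=(2Ax+3q)^2-4\Sigma C_0x+18\Sigma qc_s^2\, .
\end{equation}
Since $(2Ax+3q)^2\ge24Aqx$, we have $\Delta>0$ at all wavelengths if,
\begin{equation}
\label{IR}
A>0\, ,\qquad q>0\, ,\qquad c_s^2\ge0\, ,\qquad \Sigma>0\, ,\qquad \Sigma C_0<6Aq\, .
\end{equation}
At $x=0$ only $\alpha$ is varied, and its coefficient is $\Sigma\neq0$. Thus $\mathcal{A}$ is invertible on toroidal leaves. Invertibility is an open condition, so it also holds for all sufficiently close nonlinear configurations.

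In the reconstruction above, with (\ref{range}), $q>0$ and $c_s^2\geq0$, one can always satisfy (\ref{IR}) by choosing $U_{NN}$. For $f(\mathcal{G})$ gravity, where $U_{NN}=0$, the last inequality reads $b^2H^4C_0<8m_0Aq$. In vacuum $\Delta=4x(A^2x-\Sigma C_0)$, so for $\Sigma C_0>0$ there is one degenerate wavenumber. This is an instance of the finite-dimensional kernel allowed in section II. For $f(\mathcal{G})$ gravity with $|bH|\ll1$ it lies far outside the horizon, and it is absent if $U_{NN}$ is chosen so that $\Sigma C_0\le0$.

At large $x$, the elimination of $\alpha$ and $\zeta$ from (\ref{scalar}) produces only terms of the orders $\delta^2/x$, $v\delta$ and $v^2$. The leading Hamiltonian remains proportional to $q(c_s^2\delta^2+xv^2)$, and the dispersion relation is,
\begin{equation}
\omega^2=c_s^2x+O(x^0)\, .
\end{equation}
The fluid keeps its own sound speed. There is no $k^4$ term, and the instability of Ref.~\cite{DMT}, whose rate grows with $k$, is absent.

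For dust, set $s=bq/(2Am_0)$. The equations following from (\ref{scalar}) reduce at large $x$ to $2Ax\zeta=q\delta$, $\dot v=-\alpha=C_0\zeta/A-sv$ and $\dot\delta=xv+s\delta$. They give the scale-independent growth equation,
\begin{equation}
\label{growth}
\ddot\delta+2H\dot\delta=\left(\frac{\kappa^2\rho\,C_0}{2A^2}+\dot s+2Hs+s^2\right)\delta\, .
\end{equation}

\subsection{Gravitational Waves in an Anisotropic Universe}

We next consider a vacuum Bianchi I background with $N=1$, $M>0$ and $\mathcal{D}\mathcal{E}\neq0$, and a wave with an arbitrary direction. We choose coordinates in which the wave depends on $t$ and $x^3$, and we write the spatial metric as,
\begin{equation}
a_3^2(dx^3)^2+s_{ab}(dx^a+B^adx^3)(dx^b+B^bdx^3)\, ,\qquad a,b=1,2\, .
\end{equation}
Spatial diffeomorphisms set $\delta a_3=\delta B^a=0$. In a non-rotating orthonormal frame of the plane, we put $\delta s=2(\psi P+\eta)$ with $\eta$ traceless. Then,
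\begin{equation}
\delta S=x(\eta-\psi P)\, ,\qquad X_\perp=yP+\dot\eta-\alpha K_\perp\, ,\qquad y\equiv\dot\psi-\lambda\, ,
\end{equation}
where $\perp$ denotes the transverse block. We use $y$ and $X_{3i}$ as variables in place of $\lambda$ and the shift.

In these variables, the wavenumber enters the quadratic Lagrangian only through $\mathcal{F}\mathcal{R}/2-b\,\delta S\cdot(\alpha K+\lambda\gamma)-\Phi\alpha\tr\delta S$. These terms give,
\begin{equation}
\label{xterms}
x\left[\mathcal{F}\left(\psi^2-\tfrac12\eta\cdot\eta\right)+\alpha(m_+\psi-u)+2b\psi(\dot\psi-y)\right],\qquad u\equiv\hat m\cdot\eta\, .
\end{equation}
The components $X_{3a}$ have the positive quadratic form $\tilde m$ in (\ref{L2}), and are eliminated algebraically. The component $X_{33}$ is a Lagrange multiplier for the longitudinal momentum constraint,
\begin{equation}
\delta\Pi_{33}=(\tr\Pi_\perp-2\Pi_{33})\psi+\Pi_\perp\cdot\eta\, .
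\end{equation}
By (\ref{Pi}) we have $\delta\Pi_{33}=-\tilde m\cdot X_\perp+\alpha Z_{33}$, so that,
\begin{equation}
m_+y=\hat m\cdot\dot\eta+\alpha(\tilde m\cdot K_\perp+Z_{33})-(\tr\Pi_\perp-2\Pi_{33})\psi-\Pi_\perp\cdot\eta\, .
\end{equation}
We substitute this in (\ref{xterms}), use $m_+^2-2b(\tilde m\cdot K_\perp+Z_{33})=2\mathcal{E}$, and integrate $\psi\dot\psi$ by parts. With $\hat\alpha=\alpha-b(\hat m\cdot\dot\eta-\Pi_\perp\cdot\eta)/\mathcal{E}$, the result is,
\begin{align}
\label{xterms2}
&x\left[-\tfrac12\mathcal{F}\,\eta\cdot\eta+C_1\psi^2+\hat\alpha\left(\frac{2\mathcal{E}}{m_+}\psi-u\right)
-\frac{bu}{\mathcal{E}}\left(\hat m\cdot\dot\eta-\Pi_\perp\cdot\eta\right)\right],\\
&C_1=\mathcal{F}-\frac{\partial_t(\sqrt{\gamma}\,xb)}{\sqrt{\gamma}\,x}+\frac{2b}{m_+}(\tr\Pi_\perp-2\Pi_{33})\, .\nonumber
\end{align}
After integrations by parts, the rest of the Lagrangian is an $x$-independent quadratic form in $\dot\eta$, $\eta$, $\hat\alpha$ and $\psi$. The last two variables are thus auxiliary. Up to terms of order $1/x$, they equal $\psi=m_+u/(2\mathcal{E})$ and $\hat\alpha=-m_+C_1\psi/\mathcal{E}$.

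The term $x\,u\,\hat m\cdot\dot\eta$ in (\ref{xterms2}) has three derivatives and could spoil the dispersion relation. However, the same tensor $\hat m$ appears in both factors, so $u\,\hat m\cdot\dot\eta=\frac12\partial_t(u^2)-u\,\dot{\hat m}\cdot\eta$, and one derivative can be moved onto the background. The reduced Lagrangian becomes $\kappa^{-2}\sqrt{\gamma}\,[\mathcal{K}(\dot\eta,\dot\eta)-x\mathcal{W}(\eta,\eta)]$, up to terms of the orders $\eta\dot\eta$, $\eta^2$ and $\dot\eta^2/x$, with,
\begin{equation}
\mathcal{W}=\tfrac12\mathcal{F}\,\eta\cdot\eta-\frac{bu}{\mathcal{E}}\left(\dot{\hat m}+\Pi_\perp\right)\cdot\eta
-\left[\frac{C_1m_+^2}{4\mathcal{E}^2}+\frac{\partial_t(\sqrt{\gamma}\,xb/\mathcal{E})}{2\sqrt{\gamma}\,x}\right]u^2\, .
\end{equation}
The form $\mathcal{K}$ is the Legendre dual of the kinetic form of section II, so it is positive when $\mathcal{D}>0$. Both $\mathcal{K}$ and $\mathcal{W}$ depend on the direction of the wave but not on its wavelength. Hence there are exactly two modes, with $\omega^2=c^2x$ at leading order and $\det(c^2\mathcal{K}-\mathcal{W})=0$.

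For $\Phi=1$, if $bK$, $\dot b$, $b^2\dot K$ and $\xi$ are of order $\epsilon\ll1$, then $\mathcal{W}=\frac12\mathcal{F}\,\eta\cdot\eta+O(\epsilon^2)$ is positive. Together with (\ref{weak}), this shows that both speeds are real.

\section{Newton Law in Ghost-free $f(\mathcal{G})$ Gravity}

We now determine the field of a static mass. As in Ref.~\cite{NOO}, the background is flat, with $\Phi=1$, $U=0$ and an arbitrary function $h(t)$. In that work a static ansatz was found to be inconsistent, and the potential was not obtained.

We set $N=1+\alpha$, $N_i=\partial_i\beta$ and $\gamma_{ij}=\e^{2\zeta}\delta_{ij}$, with all perturbations decaying at infinity. Then $Q_{ij}=y\delta_{ij}-\partial_i\partial_j\beta$, with $y=\dot\zeta-\lambda$. Eq.~(\ref{L}) gives,
\begin{equation}
\label{LN}
\kappa^2L=-3y^2+2y\nabla^2\beta+2by\nabla^2\zeta+(1+\xi)(\nabla\zeta)^2-2\alpha\nabla^2\zeta-\kappa^2\rho\,\alpha\, .
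\end{equation}
The decay condition and (\ref{CMC}) imply $\tr\Pi=0$, so $y$ may be varied freely. The equations of $\beta$, $y$, $\alpha$ and $\zeta$ give, in turn,
\begin{equation}
y=0\, ,\qquad \beta=-b\zeta\, ,\qquad \nabla^2\zeta=-\tfrac12\kappa^2\rho\, ,\qquad \alpha=-(1+\xi)\zeta\, .
\end{equation}
For $\rho=M_*\delta^{(3)}(\bm{x})$ the unique solution has $\zeta=GM_*/r$, with $G=\kappa^2/8\pi$. The change of time $t\to t-\beta$ removes the shift and replaces $\alpha$ by $\alpha+\dot\beta$. Since $c_T^2=1+\xi+\dot b$ on this background, we find,
\begin{equation}
\label{Newton}
ds^2=-\left(1-c_T^2\frac{2GM_*}{r}\right)dt^2+\left(1+\frac{2GM_*}{r}\right)d\bm{x}^2\, .
\end{equation}
This is linear in $M_*$ and exact in $h$. The measured gravitational constant and the light-bending parameter are,
\begin{equation}
G_\mathrm{N}=c_T^2\,G\, ,\qquad \gamma_\mathrm{PPN}=c_T^{-2}\, .
\end{equation}
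The first relation agrees with (\ref{growth}) at $H=0$ and first order in $\rho$. Thus, when $bH$ is negligible, the single condition (\ref{lum}) gives luminal gravitational waves, the standard Newton law and the standard bending of light.

The same Lagrangian displays the third mode of the mimetic model. There $y=\dot\zeta$ and $\alpha=\xi=0$, and the equation of $\alpha$ only fixes the mimetic multiplier. The remaining equations are $\dot\zeta=0$ and $\dot\beta=-(1+\dot b)\zeta$. Their solution contains two arbitrary functions of position, even without a source. It is not pure gauge, since the linearized $G_{00}$ equals $-2\nabla^2\zeta$.

\section{Ghost-free $F(R,\mathcal{G})$ Gravity}

Finally we treat an arbitrary function $F(R,\mathcal{G})$. We let $\chi$ serve only to label the leaves, and we introduce four auxiliary fields $\phi^I=(\Phi,\Theta,\phi_R,\phi_{\mathcal{G}})$ with multipliers $\nu_{I\mu}$,
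\begin{equation}
\label{FRG}
S=\int d^4x\sqrt{-g}\left[F(\phi_R,\phi_{\mathcal{G}})+\frac{\Phi}{2\kappa^2}(R-\phi_R)+\Theta(\mathcal{G}-\phi_{\mathcal{G}})
+\gamma^{\mu\nu}\nu_{I\mu}\partial_\nu\phi^I+\mathcal{L}_\mathrm{matter}\right]+S_\lambda\, .
\end{equation}
Here $S_\lambda$ is given by (\ref{Sl}) with $h$ replaced by $\Theta$. Without the terms containing $\nu_{I\mu}$ and $\lambda_\mu$, this is $F(R,\mathcal{G})$ gravity.

The multipliers impose $\partial_i\phi^I=0$ and (\ref{CMC}), and these hold on any homogeneous configuration. Hence every spatially homogeneous solution of $F(R,\mathcal{G})$ gravity solves (\ref{FRG}), with vanishing multipliers. This includes de Sitter space and the turning points of $\Theta$.

In general $\phi^I=\phi^I(t)$. The metric, $\lambda_\mu$ and matter then obey exactly the equations of section II, with,
\begin{equation}
h=\Theta\, ,\qquad \xi=0\, ,\qquad U=N\left(\kappa^2F-\tfrac12\Phi\phi_R-\kappa^2\Theta\phi_{\mathcal{G}}\right).
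\end{equation}
The equation of each $\phi^I$ determines the divergence of $\gamma^{\mu\nu}\nu_{I\nu}$, apart from its integral over the leaf. We have therefore added four functions of time and four integrated equations. Their contribution to the linearized equations has finite rank, so it changes no principal symbol. On a homogeneous background they do not couple to modes with $k\neq0$.

Thus, for $\Phi>0$, the count of two local degrees of freedom, the criterion (\ref{criterion}) and the dispersion relations of section III apply to (\ref{FRG}) under the conditions stated there. The scalar which is retained in Refs.~\cite{NOO,NOOP} does not propagate, and neither does the ghost of Ref.~\cite{DT}. The homogeneous dynamics, including any homogeneous instability of the chosen $F$, is inherited unchanged.

\section{Conclusions}

We have shown that the mimetic version of $f(\mathcal{G})$ gravity has three degrees of freedom, and we have constructed $f(\mathcal{G})$ and $F(R,\mathcal{G})$ theories with two local ones and with the original homogeneous solutions. The kinetic term of these theories is that of Einstein gravity with an effective spatial metric $M$. This allowed us to evaluate the constraint matrix on arbitrary backgrounds. On the branch $M>0$, the single function $\mathcal{D}$ controls its ellipticity and, when $\mathcal{E}\neq0$, the absence of ghosts. It is positive throughout the weak-coupling region (\ref{weak}). We also obtained a reconstruction technique with $c_T=1$, the dispersion relations on FRW and vacuum Bianchi I backgrounds, and the Newton law.

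The price is a preferred foliation, on which the removed scalar obeys an elliptic equation, as in the cuscuton theory. Initial data must be given on the leaves, and generic inhomogeneous solutions differ from those of the unconstrained theory. On such backgrounds we have established the mode count, up to finitely many global modes, and the sign of the short-wavelength kinetic energy. We have not proved that the nonlinear initial value problem is well posed. That problem, together with black hole solutions and higher post-Newtonian orders, remains open.

\end{document}
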